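# Casimir-Lifshitz Forces between Periodic Metamaterials at All Orders in the Contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Casimir-Lifshitz interaction between two laterally periodic magneto-dielectric bodies is analyzed without expanding in the contrast. At large gap $H$, the harmonic of the energy at a primitive reciprocal vector $\mathbf G$ is shown to behave as $e^{-GH}/H$, with a coefficient given exactly by static diffraction amplitudes. Second-order contrast perturbation theory gives $e^{-GH}/H^3$ instead, because these amplitudes vanish in the Born approximation. For a weak contrast $\eta$, a uniform formula connects the two laws and shows that second order fails when $GH\sim1/\eta$. Beyond this gap, two chessboard structures line up their narrow columns whichever material fills them, so that the lateral force can reverse. At every gap and contrast, the total force on a structure facing its displaced mirror image is shown to be largest at registry.

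## I. Introduction

The force discovered by Casimir [1] and Lifshitz [2] acquires a lateral component when both surfaces are periodic [3,4]. For corrugated plates, this component has been calculated to second order in the corrugation amplitude, for ideal [5] and plasma-model [6] metals. Büscher and Emig [7] argued from numerical results that the law $e^{-2\pi H/\lambda}/H$ found in Ref. [5] is universal for ideal gratings of period $\lambda\ll H$. Exact scattering formulas for arbitrary materials are available [8,9] and have been evaluated numerically [10]. Their large-gap limit has been worked out for the laterally uniform part of the pressure [11].

Flat bodies with patterned material properties have been studied by an expansion in the contrast [12–14]. Azari, Miri, and Golestanian [13] obtained the second-order energy of two chessboard magneto-dielectric metamaterials. They found a lateral force, and a normal force that peaks when like patches face each other. They also cautioned that the leading order is only indicative, which leaves open which of these predictions survive at higher orders.

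In this paper, we obtain the exact large-gap law, Eq. (11), for periodic bodies of arbitrary internal structure and contrast, including Drude metals. It exceeds the second-order result by a factor of order $H^2$, and we prove that its coefficient is nonzero for the symmetric chessboards of Ref. [13]. For weak contrast we derive the crossover between the two laws, Eq. (19), and determine the sign of the asymptotic force for all chessboard filling fractions. The sign can be opposite to the second-order prediction. Inversions of a lateral force are known for anisotropic particles above corrugated surfaces [15]; here the materials are isotropic and the surfaces are flat. In contrast, the maximum of the normal force at registry survives to all orders, Eq. (22).

Section II sets up the reflection operators and their static limit. Section III derives the large-gap law and the crossover. Section IV treats the chessboard structures, and Sec. V discusses the results.

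## II. Theoretical Formulation

Two bodies at zero temperature lie in $z\le0$ and $z\ge H$, with vacuum between them. They are periodic in $\mathbf x=(x,y)$ with a common reciprocal lattice $\mathcal R$, and the upper one is displaced laterally by $\mathbf a$. We write $\xi=\zeta/c$ for the imaginary frequency and make two assumptions:

1. For each $\xi>0$, the scalar profiles $\epsilon(\mathbf r)$ and $\mu(\mathbf r)$ are bounded, with $\epsilon\ge1$ and $\mu\ge\mu_{\min}>0$.
2. As $\xi\downarrow0$, $\mu$ converges uniformly to a bounded $\mu_0$, while $\epsilon$ increases pointwise to $\epsilon_0\le\infty$ and $\xi^2\sup\epsilon\to0$.

All the Drude and Drude-Lorentz materials of Ref. [13] satisfy these conditions. Energies, forces, and volume integrals are per unit area throughout.

### A. Reflection operators

A Bloch vector $\mathbf k$ couples the channels $\mathbf K\in\mathbf k+\mathcal R$, with decay constants $\kappa=(K^2+\xi^2)^{1/2}$. Each channel has a TM and a TE polarization, with tangential electric field along $\hat{\mathbf K}$ and $\hat{\mathbf z}\times\hat{\mathbf K}$. The vacuum admittances are $\mathcal Y=\xi/\kappa$ and $\kappa/\xi$, respectively.

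For a body in $z\le0$ and incident amplitudes $\alpha$, we define $R$ by writing the tangential fields at $z=0$ as $\mathbf E_t=\mathcal Y^{-1/2}(1+R)\alpha$ and $\hat{\mathbf z}\times\mathbf H=\mathcal Y^{1/2}(1-R)\alpha$. Let $R_d$ belong to the lower body and $R_u$ to the mirror image of the upper one. The scattering formula [8,9] reads

$$
E=\langle\!\langle\ln\det(1-M)\rangle\!\rangle,\qquad M=R_d\,U\,e^{-i\mathbf K\cdot\mathbf a}R_u\,e^{i\mathbf K\cdot\mathbf a}\,U, \tag{1}
$$

where $U=e^{-\kappa H}$ and

$$
\langle\!\langle\,\cdot\,\rangle\!\rangle=\frac{\hbar c}{8\pi^3}\int_0^\infty d\xi\int_{\rm BZ}d^2k\,(\,\cdot\,).
$$

For one body with vacuum above it, Maxwell's equations follow from the quadratic form

$$
\mathcal S[\mathbf E]=\int\Big(\xi\epsilon|\mathbf E|^2+\frac{|\nabla\times\mathbf E|^2}{\xi\mu}\Big).
$$

Its minimum at fixed $\mathbf E_t$ is $\langle\mathbf E_t,(\mathcal Y+\mathcal Y_b)\mathbf E_t\rangle$, where $\mathcal Y_b\ge0$ is the surface admittance of the body. With $\mathsf y=\mathcal Y^{-1/2}\mathcal Y_b\mathcal Y^{-1/2}$, matching the fields gives $R=(1-\mathsf y)(1+\mathsf y)^{-1}$. Therefore

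$$
R=R^\dagger,\qquad\|R\|\le1, \tag{2}
$$

$$
\tfrac12\langle\alpha,(1+R)\alpha\rangle=\max_{\mathbf E}\Big\{2\,\mathrm{Re}\langle\mathcal Y^{1/2}\alpha,\mathbf E_t\rangle-\mathcal S[\mathbf E]\Big\}. \tag{3}
$$

The norm bound only requires $\mathrm{Re}\,\mathcal S\ge0$. It therefore also holds for complex $\epsilon$ and $\mu$ with positive real parts.

### B. Static limit

Define the electrostatic amplitudes $\rho^\epsilon$ through the solution of $\nabla\cdot\epsilon_0\nabla\phi=0$ that has the form

$$
\phi=K^{-1/2}e^{i\mathbf K\cdot\mathbf x+Kz}+\sum_{\mathbf K'}\rho^\epsilon(\mathbf K',\mathbf K)\,K'^{-1/2}e^{i\mathbf K'\cdot\mathbf x-K'z}
$$

above the body. Where $\epsilon_0=\infty$, we impose $\nabla\phi=0$. Replacing $\epsilon_0$ by $\mu_0$ defines $\rho^\mu$.

We need the limit of $R$ at fixed $\mathbf K,\mathbf K'\notin\mathcal R$ when $\xi\to0$ and the Bloch vector is shifted by $\mathbf p=O(\xi)$. Let $k_0>0$ be the length of the shortest vector in $\mathbf K+\mathcal R$. For $p<k_0$, any field can be written uniquely as

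$$
\mathbf E=e^{i\mathbf p\cdot\mathbf x}\big[-\xi^{-1/2}(\nabla+i\mathbf p)\phi+\xi^{1/2}\mathbf A\big],\qquad\nabla\cdot\mathbf A=0,
$$

where $\phi$ and $\mathbf A$ have Bloch vector $\mathbf K$. Then

$$
\mathcal S=\int\Big(\epsilon\,|(\nabla+i\mathbf p)\phi-\xi\mathbf A|^2+\mu^{-1}|(\nabla+i\mathbf p)\times\mathbf A|^2\Big).
$$

Fourier transformation gives $\|\phi\|\le\|\nabla\phi\|/k_0$ and $\|\mathbf A\|\le\|\nabla\times\mathbf A\|/k_0$. The terms containing $\mathbf p$ or $\xi\mathbf A$ are thus of relative size $O(\xi\sqrt{\sup\epsilon})$, which tends to zero. Uniformly in the fields,

$$
\mathcal S=[1+o(1)]\int\big(\epsilon|\nabla\phi|^2+\mu^{-1}|\nabla\times\mathbf A|^2\big).
$$

In Eq. (3), a TM source couples to $-iK^{1/2}\phi_{\mathbf K}$ and a TE source to $K^{1/2}(\hat{\mathbf z}\times\hat{\mathbf K})\cdot\mathbf A_{\mathbf K}$, up to $O(\xi)\mathcal S^{1/2}$. The gradient part drops out of the TE coupling exactly. The maximization therefore separates into an electrostatic and a magnetostatic problem.

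The electrostatic problem converges as $\epsilon\uparrow\epsilon_0$, because increasing closed forms converge to their limit in the strong resolvent sense [16]. The magnetostatic problem converges because $\mu$ does so uniformly. Writing $\mathbf H=-\nabla\psi$ in the latter exchanges Dirichlet and Neumann data, which inverts $\mathsf y$ and changes the sign of $R$. In the (TM, TE) basis we find

$$
R(\mathbf K'+\mathbf p,\mathbf K+\mathbf p;\xi)\;\longrightarrow\;\mathrm{diag}\big[\rho^\epsilon(\mathbf K',\mathbf K),\,-\rho^\mu(\mathbf K',\mathbf K)\big]. \tag{4}
$$

## III. Magneto-dielectric Heterostructures at Large Separations

We expand $E=\sum_{\mathbf G}E_{\mathbf G}(H)e^{i\mathbf G\cdot\mathbf a}$ and write $E_{\mathbf G}=\sum_{n\ge1}E_{\mathbf G,n}$. The term $E_{\mathbf G,n}$ comes from $-\frac1n\mathrm{tr}\,M^n$ and describes $n$ round trips. A vector $\mathbf G\neq0$ is called primitive if it is not an integer multiple of a shorter vector of $\mathcal R$. The shortest reciprocal vectors are always primitive.

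### A. Multiple round trips

The function $\mathrm{tr}\,M^n$ is analytic in $\mathbf a$ for $|\mathrm{Im}\,\mathbf a|<H$. Shift $\mathbf a$ by $-i\beta\hat{\mathbf G}$, with $0\le\beta<H$. The two propagators then have moduli $V_\pm=e^{-\kappa H\pm\beta\mathbf K\cdot\hat{\mathbf G}}$. Equation (2) and Hölder's inequality give

$$
|\mathrm{tr}\,M^n|\le\tfrac12\,\mathrm{tr}\,(V_+^{2n}+V_-^{2n}).
$$

The integral of the right side over $\xi$ and $\mathbf k$ is $\pi H/[n^3(H^2-\beta^2)^2]$. Hence

$$
|E_{\mathbf G,n}|\le\frac{\hbar c\,H\,e^{-\beta G}}{8\pi^2n^4(H^2-\beta^2)^2}.
$$

Choosing $\beta=H-1/G$, we obtain for every $\mathbf G\ne0$ and $GH\ge1$

$$
|E_{\mathbf G,n}|\le\frac{\hbar c\,G^2}{8\pi^2n^4}\,\frac{e^{1-GH}}{H}. \tag{5}
$$

The same bound holds for complex $H$, with $\mathrm{Re}\,H$ on the right.

For primitive $\mathbf G$, the terms with $n\ge2$ are smaller than this. The trace is a sum over paths in which the upper body scatters $\mathbf K_j$ into $\mathbf K_j'=\mathbf K_j-\mathbf G_j$, with $\sum_j\mathbf G_j=\mathbf G$. By Eq. (2), a path contributes at most $2e^{-H\Lambda}$, where $\Lambda=\sum_j(\kappa_j+\kappa_j')\ge\sum_jG_j$. There are two cases.

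- If at least two $\mathbf G_j$ are nonzero, primitivity makes the triangle inequality strict. Since $\mathcal R$ is discrete, $\Lambda\ge G+\delta$ for some $\delta>0$ that depends only on $\mathbf G$ and $\mathcal R$.
- Otherwise some round trip has $\mathbf G_j=0$. Then $\Lambda\ge G+2\kappa_0$, where $\kappa_0$ is the smallest $\kappa$ among the channels.

For $H>1/G$ it follows that

$$
e^{-H\Lambda}\le e^{-(H-1/G)[G+\min(\delta,2\kappa_0)]}\,e^{-\Lambda/G}.
$$

The last factor sums to at most $(\sum_{\mathbf K}e^{-\kappa/G})^{2n}$, which is bounded uniformly in $\mathbf k$ and decays exponentially in $\xi$. Integration over the three variables $(\xi,\mathbf k)$ gives, for large $H$,

$$
|E_{\mathbf G,n}|\le c_1c_2^{\,n}\,e^{-GH}/H^3\qquad(n\ge2), \tag{6}
$$

with constants independent of $n$ and $H$. Equation (5) allows dominated convergence in $n$, so

$$
\sum_{n\ge2}E_{\mathbf G,n}=o(e^{-GH}/H). \tag{7}
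$$

### B. Asymptotic law

The single round trip is

$$
E_{\mathbf G,1}=-\frac{\hbar c}{8\pi^3}\int_0^\infty\! d\xi\int_{\mathbb R^2}\! d^2K\;e^{-(\kappa+\kappa')H}\,\mathrm{tr}\big[R_d(\mathbf K',\mathbf K)^\dagger R_u(\mathbf K',\mathbf K)\big], \tag{8}
$$

with $\mathbf K'=\mathbf K-\mathbf G$. The exponent $\kappa+\kappa'$ attains its minimum $G$ on the entire segment $\xi=0$, $\mathbf K=t\mathbf G$, $0\le t\le1$.

Put $\mathbf K=t\mathbf G+\mathbf p$ with $\mathbf p\perp\mathbf G$, and let $\bar t=1-t$. Rescale $(\xi,p)=H^{-1/2}(\hat\xi,\hat p)$ and set $\hat q^2=\hat\xi^2+\hat p^2$. As $H\to\infty$,

$$
H(\kappa+\kappa'-G)\to\frac{\hat q^2}{2Gt\bar t}\qquad(0<t<1), \tag{9}
$$

and the limit is $+\infty$ for $t\notin[0,1]$.

We have $\kappa+\kappa'\ge(G^2+4\xi^2+4p^2)^{1/2}$ and $\kappa+\kappa'\ge|2t-1|G$. For $GH\ge1$, the left side of Eq. (9) is therefore at least $(1+4\hat q^2/G)^{1/2}-1$, and also at least $|2t-1|-1$. Together with Eq. (2), this provides an integrable majorant.

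Because $\mathbf G$ is primitive, $t\mathbf G\notin\mathcal R$ for $0<t<1$, and Eq. (4) applies. The Gaussian integral over $\hat\xi>0$ and $\hat p$ equals $\pi Gt\bar t$. For each body, define the static amplitudes

$$
r^{\epsilon,\mu}(t)=\rho^{\epsilon,\mu}(-\bar t\,\mathbf G,\;t\,\mathbf G). \tag{10}
$$

Combining the limit of Eq. (8) with Eq. (7), we arrive at our main result. **For every primitive $\mathbf G$ and arbitrary contrast, as $H\to\infty$,**

$$
\boxed{\;E_{\mathbf G}=-\frac{\hbar c\,G^2}{8\pi^2}\,\frac{e^{-GH}}{H}\,\big[\mathcal A_{\mathbf G}+o(1)\big],\qquad
\mathcal A_{\mathbf G}=\int_0^1\!dt\;t\bar t\,\big(r_u^\epsilon r_d^{\epsilon*}+r_u^\mu r_d^{\mu*}\big).\;} \tag{11}
$$

This relation can be differentiated in $H$. By Eq. (5), the functions $(H+w)e^{G(H+w)}E_{\mathbf G}(H+w)$ are analytic and uniformly bounded in $|w|<1/G$. They tend to a constant for real $w$, so their derivatives tend to zero by Vitali's theorem. The modulation of the normal force is thus $G$ times that of the energy.

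Equation (5) also shows that longer harmonics are exponentially smaller. For real $\mathcal A_{\mathbf G}$, each pair $\pm\mathbf G$ of shortest vectors contributes the lateral force

$$
\mathbf F^{\rm lat}=-\frac{\hbar c\,G^2}{4\pi^2}\,\frac{e^{-GH}}{H}\,\big[\mathcal A_{\mathbf G}\sin(\mathbf G\cdot\mathbf a)+o(1)\big]\,\mathbf G. \tag{12}
$$

As a check on the prefactor, we insert the first-order amplitudes of an ideal conductor with profile $h\cos Gx$, namely $|r^\epsilon|=|r^\mu|=hG\sqrt{t\bar t}$. This gives $\mathcal A_{\mathbf G}=h^2G^2/15$ and a force amplitude $8\pi^3\hbar c\,h^2e^{-GH}/(15\lambda^5H)$, which is the known perturbative result [5,7].

### C. Weak contrast

We now consider half-spaces with $z$-independent profiles $\epsilon=1+\eta\chi^\epsilon$ and $\mu=1+\eta\chi^\mu$. Here $\eta>0$, $|\chi^{\epsilon,\mu}|\le1$, and $\chi^{\epsilon,\mu}$ converge uniformly as $\xi\to0$. Let $\hat\chi$ be the Fourier coefficient of $\chi$ at $-\mathbf G$.

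After the substitution $v=p\xi$, where $p$ is the integration variable of Ref. [13], the second-order result of that work reads

$$
E^{(2)}_{\mathbf G}=-\frac{\hbar c\,\eta^2}{4\pi^2}\int_0^\infty\!dv\,\frac{e^{-H\sqrt{G^2+4v^2}}}{(G^2+4v^2)^{3/2}}\int_0^v\!d\xi\,\big[(2v^4-2v^2\xi^2+\xi^4)B_1-(2v^2\xi^2-\xi^4)B_2\big],
$$

where $B_1=\hat\chi_u^\epsilon\hat\chi_d^{\epsilon*}+\hat\chi_u^\mu\hat\chi_d^{\mu*}$ and $B_2=\hat\chi_u^\epsilon\hat\chi_d^{\mu*}+\hat\chi_u^\mu\hat\chi_d^{\epsilon*}$. Laplace's method gives

$$
E^{(2)}_{\mathbf G}=-\frac{\hbar c\,\eta^2}{480\pi^2}\frac{e^{-GH}}{H^3}\,[B+o(1)],\qquad B=(23B_1-7B_2)\big|_{\xi=0}. \tag{13}
$$

The static amplitudes explain why the $1/H$ term is missing. Let $\phi_{\mathbf K}=e^{i\mathbf K\cdot\mathbf x+Kz}$, and let $\Pi$ project on gradient fields. For either static profile $\chi$, Green's identity gives

$$
\rho(\mathbf K',\mathbf K)=-\frac{1}{2\sqrt{KK'}}\int_{z<0}\nabla\phi_{\mathbf K'}^*\cdot\eta\chi\,(1+\eta\Pi\chi)^{-1}\nabla\phi_{\mathbf K}.
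$$

For the antiparallel vectors of Eq. (10), both $\nabla\phi_{\mathbf K}$ and $\nabla\phi_{\mathbf K'}^*$ are proportional to $\mathbf e=i\hat{\mathbf G}+\hat{\mathbf z}$. Since $\mathbf e\cdot\mathbf e=0$, the first-order term vanishes for every isotropic profile.

The next term is

$$
r(t)=-\tfrac12\eta^2\sqrt{t\bar t}\;s(t)+O(\eta^3),\qquad s(t)=-\sum_{\mathbf P\in\mathcal R}\chi_{\mathbf P}\,\chi_{-\mathbf G-\mathbf P}\,I(\mathbf P). \tag{14}
$$

To specify $I$, let $nG$ and $YG$ be the components of $\mathbf P$ along and across $\mathbf G$, and set $X=t+n$. Fourier transformation in $z$ yields

$$
I=\int\frac{dQ}{2\pi}\,\frac{(Q+iX)^2}{(X^2+Y^2+Q^2)(t-iQ)(\bar t+iQ)},\qquad|I|\le\frac1{2\sqrt{t\bar t}}.
$$

Using $(Q+iX)^2=-(n+t-iQ)^2$, partial fractions, and the part of the integrand that is even in $Q$, we obtain

$$
I=\int\frac{dQ}{2\pi}\,\frac{N(X)}{X^2+Y^2+Q^2},\qquad N(X)=1-\frac{t(X-t)^2}{t^2+Q^2}-\frac{\bar t(X+\bar t)^2}{\bar t^2+Q^2}. \tag{15}
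$$

In closed form, with $L=(X^2+Y^2)^{1/2}$,

$$
I=\frac1{2L}\Big[1-\frac{n^2}{t+L}-\frac{(n+1)^2}{\bar t+L}\Big]. \tag{16}
$$

In particular, $I=0$ at $\mathbf P=0$ and $\mathbf P=-\mathbf G$.

### D. Crossover

The operator $R$ is analytic and contractive in the complex disc $|\eta|<1$, and it vanishes at $\eta=0$. Cauchy's estimates and Schwarz's lemma give

$$
R=\eta R_1+\eta^2R_2+O(\eta^3),\qquad\|R_{1,2}\|\le1,\qquad\|R\|\le\eta,
$$

uniformly in $\xi$ and $\mathbf k$. By Vitali's theorem, Eq. (4) also holds for each Taylor coefficient.

Write Eq. (8) as

$$
E_{\mathbf G,1}=-\frac{\hbar c\,G^2e^{-GH}}{8\pi^2H}\,(R_d,R_u).
$$

This defines an inner product whose weight has bounded total mass. Equation (13), and the argument of Sec. III B, give respectively

$$
(R_{1d},R_{1u})=\frac{B+o(1)}{60(GH)^2},\qquad(R_{2d},R_{2u})\to\frac D{60},\qquad
D=15\int_0^1\!dt\,t^2\bar t^2\big(s_u^\epsilon s_d^{\epsilon*}+s_u^\mu s_d^{\mu*}\big). \tag{17}
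$$

For the mixed terms, the first variation of Eq. (3) gives $R_1=-\frac\xi2\int_{z<0}(\chi^\epsilon\mathbf E'^*\!\cdot\mathbf E-\chi^\mu\mathbf H'^*\!\cdot\mathbf H)$, evaluated on incident waves of unit amplitude. If $\vartheta$ is the angle between $\mathbf K$ and $\mathbf K'$, its TM-TM element is

$$
-\frac{\hat\chi^\epsilon(\kappa\kappa'\cos\vartheta+KK')-\hat\chi^\mu\xi^2\cos\vartheta}{2(\kappa+\kappa')\sqrt{\kappa\kappa'}}.
$$

The TE-TE element has the opposite sign, with $\hat\chi^\epsilon$ and $\hat\chi^\mu$ exchanged. Near the segment, the numerator is

$$
\hat\chi^\epsilon\,\frac{p^2-(t^2+\bar t^2)\xi^2}{2t\bar t}+\hat\chi^\mu\xi^2
$$

to leading order. The Gaussian weight of Eq. (9) has $\langle p^2\rangle=\langle\xi^2\rangle=Gt\bar t/H$. The TM and TE elements therefore average to $\mp(\hat\chi^\epsilon+\hat\chi^\mu)\sqrt{t\bar t}/(2GH)$.

The limit may be taken inside the integral for the following reason. Absorb the square root of the weight into each factor. Then $HR_1$ is bounded in $L^2$, by Eq. (13) for a mirror pair, so its diagonal elements converge weakly to their pointwise limits. The factor $R_2$ converges strongly to a diagonal matrix. Hence

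$$
(R_{1d},R_{2u})+(R_{2d},R_{1u})=\frac{C+o(1)}{60\,GH},
$$

$$
C=15\int_0^1\!dt\,t^2\bar t^2\Big[(\hat\chi_d^\epsilon+\hat\chi_d^\mu)^*(s_u^\epsilon+s_u^\mu)+(\hat\chi_u^\epsilon+\hat\chi_u^\mu)(s_d^\epsilon+s_d^\mu)^*\Big], \tag{18}
$$

with $\hat\chi$ taken at $\xi=0$.

By the Cauchy-Schwarz inequality, the $O(\eta^3)$ remainders contribute $O[\eta^3(\eta/GH+\eta^2)]$ to the inner product. Since $\|R\|\le\eta$, the bound (6) gains a factor $\eta^{2n}$, so multiple round trips contribute $O[\eta^4/(GH)^2]$. Collecting the terms, **as $\eta\to0$ and $GH\to\infty$ at any relative rate,**

$$
\boxed{\;E_{\mathbf G}=-\frac{\hbar c\,\eta^2}{480\pi^2}\frac{e^{-GH}}{H^3}\Big[B+C\,\tilde H+D\,\tilde H^2+o\big((1+\tilde H)^2\big)\Big],\qquad\tilde H=\eta\,GH.\;} \tag{19}
$$

Second-order theory retains only $B$. When $B$ and $D$ are nonzero, it is accurate for $\tilde H\ll1$ and is overtaken by the fourth-order term for $\tilde H\gg1$. Correspondingly, $\mathcal A_{\mathbf G}=\eta^4D/60+O(\eta^5)$.

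## IV. Forces between Chessboard Structures

The chessboard of Ref. [13] has the profile

$$
\chi=\bar\chi+\tfrac12\Delta\,\sigma^x(x)\,\sigma^y(y),
$$

where $\Delta$ is the difference between the two materials. The function $\sigma^x$ has period $\lambda_x$. It equals $+1$ on a column of width $f_x\lambda_x$ centered at the origin, and $-1$ elsewhere. The function $\sigma^y$ is defined in the same way. The Fourier coefficients are $\sigma_0=2f-1$ and $\sigma_n=2\sin(n\pi f)/(n\pi)$. Stripes correspond to $f_y=1$.

### A. Normal force

We first derive an inequality that holds at every gap and contrast. Let

$$
\Gamma_d=U^{1/2}R_dU^{1/2},\qquad\Gamma_u=U^{1/2}e^{-i\mathbf K\cdot\mathbf a}R_ue^{i\mathbf K\cdot\mathbf a}U^{1/2},\qquad\mathcal N_{du}=\Gamma_d(1-\Gamma_u\Gamma_d)^{-1}\Gamma_u.
$$

Differentiating Eq. (1) gives the attractive normal force and the lateral force:

$$
F^{\rm nor}=2\,\mathrm{Re}\langle\!\langle\mathrm{tr}\,\kappa\,\mathcal N_{du}\rangle\!\rangle,\qquad\mathbf F^{\rm lat}=-2\,\mathrm{Im}\langle\!\langle\mathrm{tr}\,\mathbf K\,\mathcal N_{du}\rangle\!\rangle.
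$$

Complex conjugation maps $\mathbf k$ to $-\mathbf k$, so the first bracket is real and the second is imaginary. For a lateral unit vector $\hat{\mathbf n}$, put $w=\kappa+\hat{\mathbf n}\cdot\mathbf K\ge0$. Then

$$
2\langle\!\langle\mathrm{tr}\,w\,\mathcal N_{du}\rangle\!\rangle=F^{\rm nor}-i\,\hat{\mathbf n}\cdot\mathbf F^{\rm lat}. \tag{20}
$$

Hua's identity [17], which can be checked by expansion, states that

$$
(1-\Gamma_u\Gamma_d)(1-\Gamma_d^2)^{-1}(1-\Gamma_d\Gamma_u)=1-\Gamma_u^2+(\Gamma_u-\Gamma_d)(1-\Gamma_d^2)^{-1}(\Gamma_u-\Gamma_d).
$$

The last term is nonnegative. Hence $\mathcal C=(1-\Gamma_d^2)^{1/2}(1-\Gamma_u\Gamma_d)^{-1}(1-\Gamma_u^2)^{1/2}$ is a contraction, and

$$
\mathcal N_{du}=\Gamma_d(1-\Gamma_d^2)^{-1/2}\,\mathcal C\,(1-\Gamma_u^2)^{-1/2}\Gamma_u.
$$

The Cauchy-Schwarz inequality, applied to the trace and the integrals together, gives

$$
|\langle\!\langle\mathrm{tr}\,w\mathcal N_{du}\rangle\!\rangle|^2\le\langle\!\langle\mathrm{tr}\,w\mathcal N_{dd}\rangle\!\rangle\,\langle\!\langle\mathrm{tr}\,w\mathcal N_{uu}\rangle\!\rangle.
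$$

Choosing $\hat{\mathbf n}$ along the lateral force in Eq. (20), we find

$$
(F^{\rm nor})^2+|\mathbf F^{\rm lat}|^2\le F_{dd}\,F_{uu}. \tag{21}
$$

Here $F_{dd}$ and $F_{uu}$ are the attractions of each body to its own mirror image across the same gap. Those forces are known to be attractive [18,19], and Ref. [19] derives a Schwarz inequality for the energies. Equation (21) is a counterpart for the force vector.

Two identical chessboards form a mirror pair at $\mathbf a=0$, so

$$
F^{\rm nor}(\mathbf a)^2+|\mathbf F^{\rm lat}(\mathbf a)|^2\le F^{\rm nor}(0)^2. \tag{22}
$$

The maximum at registry found in Ref. [13] therefore holds to all orders. A lateral force can appear only together with a reduction of the normal force.

### B. Lateral force at metallic contrast

Consider the symmetric examples of Ref. [13]: identical boards with $f_x=f_y=\frac12$ and $\lambda_x=\lambda_y=\lambda$, made of a Drude metal and a dielectric $\epsilon_l$. Either material may be magnetic. The shortest harmonics present are $\mathbf G=(2\pi/\lambda)(\pm1,\pm1)$, and

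$$
\mathcal A_{\mathbf G}\ge\int_0^1dt\,t\bar t\,|r^\epsilon|^2.
$$

We show that this integral is positive. Place the origin at the center of a dielectric square. A finite-energy potential with Bloch vector $t\mathbf G$ is square integrable and constant on each infinitely deep metal column, so it vanishes on the metal. The static form of Eq. (3) then gives $r^\epsilon(t)=2G\sqrt{t\bar t}\;\psi_{-\mathbf G}$. Here $\psi_{\mathbf P}$ are the Fourier coefficients at $z=0$ of the periodic function $\psi$ that vanishes on the metal and maximizes

$$
2\,\mathrm{Re}\,\psi_{0}-\epsilon_l(0)\int_{z<0}|(\nabla+it\mathbf G)\psi|^2-\sum_{\mathbf P}|\mathbf P+t\mathbf G|\,|\psi_{\mathbf P}|^2 .
$$

By the Poincaré inequality on the dielectric columns, this problem is coercive and depends continuously on $t$ down to $t=0$.

At $t=0$ the last sum is the Dirichlet integral of the harmonic extension into $z>0$. Replacing $\psi$ by $|\psi|$ therefore cannot lower the functional. The unique maximizer is thus nonnegative, and it is even in $x$ and $y$. Its surface values do not vanish identically, because the maximum is positive. Consequently

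$$
\psi_{-\mathbf G}=\big\langle\psi(\mathbf x,0)\cos(2\pi x/\lambda)\cos(2\pi y/\lambda)\big\rangle_{\rm cell}>0,
$$

since the product of cosines is positive on the dielectric squares.

It follows that $r^\epsilon(t)\ne0$ for small $t>0$, and $\mathcal A_{\mathbf G}>0$. The Clausius-Mossotti factors used in Ref. [13] are bounded, so the formula of that work remains $O(e^{-GH}/H^3)$. The ratio of the exact lateral force to that prediction grows like $H^2$.

### C. Lateral force at weak contrast

We now allow the two boards to differ in materials and filling fractions. The shortest reciprocal vectors with an $x$ component are $\pm\mathbf G$, with $\mathbf G=(2\pi/\lambda_x,0)$. Put $\theta=\pi f_x\in(0,\pi)$. Then

$$
\hat\chi=\frac{\Delta}{\pi}\,(2f_y-1)\sin\theta. \tag{23}
$$

The second-order sign therefore depends on the signs of the contrasts and on $f_y$, but not on $f_x$.

The constant $\bar\chi$ drops out of Eq. (14), because $I$ vanishes at $\mathbf P=0$ and $-\mathbf G$. Let $I_n$ denote Eq. (16) at $Y=l\lambda_x/\lambda_y$, and let $d_j=I_j+I_{-1-j}$. The identity $(\sigma^x)^2=1$ implies $\sum_{j\ge0}\sigma^x_j\sigma^x_{j+1}=0$. Using it to eliminate the $j=0$ term gives

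$$
s(t)=\frac{\Delta^2}{\pi^2}\sum_{l}(\sigma^y_l)^2\sum_{j\ge1}c_j\sin j\theta\,\sin(j+1)\theta,\qquad c_j=\frac{d_0-d_j}{j(j+1)}. \tag{24}
$$

To find the sign of $s$, we show that $c_j$ is strictly decreasing for all $t$ and $Y$. Set $h=(Y^2+Q^2)^{1/2}$, $\tau=t-\frac12$, and $\omega=h+i\tau$. Up to a term independent of $X$, the integrand of Eq. (15) is $\mathrm{Re}\{W/[h(h+iX)]\}$, where

$$
W=N(ih)=\frac{(h^2+Q^2)(Q^2+t\bar t)+4i\tau hQ^2}{(t^2+Q^2)(\bar t^2+Q^2)}.
$$

The two terms of $d_j$ have $X=\tau\pm\nu$, with $\nu=j+\frac12$. Since $j(j+1)=\nu^2-\frac14$, we obtain

$$
c_j-c_{j+1}=2(j+1)\int\frac{dQ}{\pi h}\,\mathrm{Re}\,\frac{Z}{(\omega^2+\nu^2)\,[\omega^2+(\nu+1)^2]},\qquad Z=\frac{W\omega}{\omega^2+\frac14}. \tag{25}
$$

Changing the sign of $\tau$ conjugates the fraction, so we may take $\tau\ge0$. Let $\gamma=\arcsin\frac13$. Three estimates control the phase.

1. We have $0\le\arg W<\pi/2$, $\arg\omega=\arctan(\tau/h)$, and $0\le\arg(\omega^2+\frac14)\le\arctan(2\tau/h)$. The two arctangents differ by at most $\gamma$. Hence $-\gamma\le\arg Z<\pi$.

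2. The real part of $Z$ has the sign of
$$
(h^2+Q^2)(Q^2+t\bar t)\big(h^2+\tau^2+\tfrac14\big)-4\tau^2Q^2(t\bar t-h^2).
$$
This is positive, because $h^2+Q^2\ge2Q^2$ and $h^2+\tau^2+\frac14>2\tau^2$. Hence $\arg Z<\pi/2$.

3. For $\nu\ge\frac32$, we have $0\le\arg(\omega^2+\nu^2)\le\arcsin(\tau/\nu)\le\gamma$.

The phase of the fraction in Eq. (25) thus lies in $[-3\gamma,\pi/2)$. As $3\gamma<\pi/2$, its real part is positive, and $c_j>c_{j+1}$.

The partial sums of the trigonometric factor in Eq. (24) are

$$
\sum_{j=1}^J\sin j\theta\,\sin(j+1)\theta=\frac{\cos\theta}{2}\Big[J+1-\frac{\sin2(J+1)\theta}{\sin2\theta}\Big].
$$

They vanish at $\theta=\pi/2$, and otherwise the bracket is positive. Since $c_j=O(j^{-2})$, summation by parts shows that $s(t)$ has the sign of $\cos\theta$ for every $t$ when $\Delta\ne0$. Provided that both boards are patterned in $\epsilon$, or both in $\mu$, Eq. (17) gives

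$$
\boxed{\;\operatorname{sgn}D=\operatorname{sgn}\big[\cos(\pi f_x^u)\,\cos(\pi f_x^d)\big].\;} \tag{26}
$$

Let $f_x^u,f_x^d\neq\frac12$ and let $\eta$ be small. At large gaps the stable position is $a_x=0$ if the two fractions lie on the same side of $\frac12$, and $a_x=\lambda_x/2$ otherwise. In both cases **the narrow columns line up**, regardless of $f_y$ and of the signs of the contrasts.

If $BD<0$, the quadratic in Eq. (19) has exactly one positive zero $\tilde H_*$. At gaps of order $1/\eta$ or more, Eq. (5) makes the other harmonics of $F^{\rm lat}_x$ exponentially small in comparison. At fixed $\mathbf a$ with $\sin Ga_x\neq0$, the lateral force therefore reverses at

$$
H_*=\frac{\tilde H_*+o(1)}{\eta\,G}. \tag{27}
$$

For example, take boards of the same two materials, with the same $f_y\ne\frac12$ and with $f_x^u=1-f_x^d\neq\frac12$. Equations (23) and (24) give $\hat\chi_u=\hat\chi_d$ and $s_u=-s_d$. Thus $B>0$, $C=0$, and $D<0$, so that $\tilde H_*=(B/|D|)^{1/2}$.

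For nonmagnetic stripes, Eq. (16) gives

$$
c_j=\frac1{j+1}\Big[\frac1{j+2t}+\frac1{j+2\bar t}\Big].
$$

As $f=f_x^d\to0$, we have $\hat\chi\sim\Delta f$ and $s_d\sim\Delta^2f$. Then $B\sim23\Delta^2f^2$ and $D\sim-\Delta^4f^2/2$. In terms of the static permittivity difference $\delta\epsilon=\eta\Delta$, the reversal occurs at

$$
H_*\simeq\frac{\sqrt{46}}{2\pi}\,\frac{\lambda_x}{|\delta\epsilon|}\approx1.08\,\frac{\lambda_x}{|\delta\epsilon|}. \tag{28}
$$

## V. Discussion

We have determined how lateral heterogeneity enters the Casimir-Lifshitz interaction at large gaps, at any contrast. Equation (11) reduces the problem to electrostatics and magnetostatics for each body separately. Whenever $\mathcal A_{\mathbf G}\neq0$, it establishes for dielectrics, magnetic media, and Drude metals the distance dependence proposed for ideal gratings in Ref. [7]. It also supplies the amplitude, which depends on the whole structure.

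The all-order analysis separates the predictions of Ref. [13] into two groups. The maximum of the normal force at registry is exact. The power of $H$ in the modulation, and the preferred registry of dissimilar boards, can be wrong at second order however weak the contrast is. The limits $\eta\to0$ and $H\to\infty$ do not commute. There is also no electric-magnetic cross term in $\mathcal A_{\mathbf G}$, although there is one in Eq. (13).

Several limitations remain. The derivation is for zero temperature and does not cover the dissipationless plasma model. For good metals, the limit (4) is approached only when $\xi^2\epsilon\ll G^2$ at $\xi\sim(G/H)^{1/2}$, which can require very large gaps. The sign rule (26) is proved only for weak contrast, where the force near the reversal is exponentially small. Whether stronger contrasts bring the reversal to measurable gaps is left open. Equation (22) has none of these large-gap restrictions and applies at the separations used in experiments.
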